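\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\proj}{\mathrm{proj}}
\newcommand{\tX}{\widetilde{X}}

\title{A short proof of the characterisation of relatively hyperbolic special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Genevois, a cocompact special group is hyperbolic relative to a finite collection of subgroups exactly when these subgroups are convex-cocompact, form an almost malnormal collection, and contain, up to conjugacy, all the abelian subgroups which are not virtually cyclic. We give a short proof of this theorem. It rests on one observation: a deck transformation which moves a vertex of a flat rectangle along its row moves the whole column of this vertex in the same way. Two applications of the pigeonhole principle then show that the natural cone-off is hyperbolic and fine. We also recover the fact that $\mathbb{F}_2 \times \mathbb{Z}$ is the only obstruction to hyperbolicity relative to virtually abelian subgroups.
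\end{abstract}

\tableofcontents

\section{Introduction}

When a group acts geometrically on a CAT(0) cube complex, its failure to be hyperbolic is visible in the complex, in the form of large flat rectangles. It is much harder to see these rectangles inside the group. The \emph{special} cube complexes of Haglund and Wise \cite{HW} are a setting in which this can be done. For instance, Caprace and Haglund \cite{CH} showed that a \emph{cocompact special group}, that is, the fundamental group of a compact special cube complex, is hyperbolic as soon as it has no subgroup $\mathbb{Z}^2$. Genevois \cite{GenRH} extended this result to relative hyperbolicity, and the purpose of this article is to give a short proof of his theorem.

\begin{thm}[Genevois]\label{thm:main}
Let $X$ be a compact special cube complex and $\mathcal{H}$ a finite collection of subgroups of $G=\pi_1(X)$. The group $G$ is hyperbolic relative to $\mathcal{H}$ if and only if:
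\begin{itemize}
	\item[(i)] the members of $\mathcal{H}$ are convex-cocompact in the universal cover of $X$;
	\item[(ii)] the collection $\mathcal{H}$ is almost malnormal;
	\item[(iii)] any abelian subgroup of $G$ is virtually cyclic or conjugate into a member of $\mathcal{H}$.
\end{itemize}
\end{thm}

The substance of the theorem is that the three conditions are sufficient. In \cite{GenRH}, the argument starts from a calculus of words of hyperplanes. It shows that the convex hulls of the cosets of the members of $\mathcal{H}$ are contracting, and that every infinite flat stays near one of these hulls. The contraction property is then used to make the constants uniform, and a limiting argument passes from infinite flats to finite rectangles. Finally, two theorems of \cite{GenCone} show that the cone-off is hyperbolic and fine. A related criterion for hierarchically hyperbolic spaces is due to Russell \cite{Russell}.

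The proof given here needs no words, contracting subcomplexes, infinite flats, limits or disc diagrams. Its starting point is that an element of $G$ which moves one vertex of a flat rectangle along its row slides the entire column of this vertex, and similarly with rows and columns exchanged (Lemma~\ref{lem:slide}). We use this twice.
\begin{itemize}
	\item In a large rectangle, a single non-trivial element, which belongs to a $\mathbb{Z}^2$, moves all the vertices of some row by a bounded amount. Such an element is peripheral, so the row is uniformly close to the corresponding convex subcomplex. This gives the hyperbolicity of the cone-off.
	\item If a long rectangle has its top and its bottom in two peripheral subcomplexes, then some non-trivial element stabilises both. This gives fineness.
\end{itemize}
Apart from basic properties of hyperplanes, the only result quoted in the proof of sufficiency is Bowditch's hyperbolicity criterion for graphs \cite{BowCurve}.

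The argument gives slightly more than Theorem~\ref{thm:main}. It does not use the absence of inter-osculation, and it needs condition (iii) only for finitely many conjugacy classes of elements (Proposition~\ref{prop:sufficient}). The second point also shortens the proof of the main application of \cite{GenRH}.

\begin{thm}[Genevois]\label{thm:abelian}
For a virtually cocompact special group, being hyperbolic relative to finitely many virtually abelian subgroups is equivalent to having no subgroup isomorphic to $\mathbb{F}_2 \times \mathbb{Z}$.
\end{thm}

Several ingredients come from earlier work. Lemma~\ref{lem:slide} is a geometric form of the fact, central in \cite{GenRH}, that a path in a special cube complex is determined by its origin and the oriented hyperplanes it crosses. Commuting elements are extracted from flats by the pigeonhole principle in \cite{GenRH}, and complexes in which inter-osculation is allowed are studied in a similar spirit in \cite{NTY, Huang}. The cone-off is the one used in \cite{GenRH}, and the idea of applying Bowditch's criterion to its intervals is taken from \cite{GenCone, GenCyc}. For the role of projections in relative hyperbolicity, see \cite{Sisto}. What is new is the way the hypotheses are brought to bear directly on finite rectangles, in Lemmas~\ref{lem:row} and~\ref{lem:proj} and Claim~\ref{claim:rectangle}.

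Section~\ref{section:prel} fixes notation and recalls standard facts. Section~\ref{section:slide} contains the sliding lemma and its two consequences. We prove Theorem~\ref{thm:main} in Section~\ref{section:general} and Theorem~\ref{thm:abelian} in Section~\ref{section:abelian}.

\section{Preliminaries on cube complexes}\label{section:prel}

Throughout, $X$ is a compact connected special cube complex with $n$ vertices, $\tX$ is its universal cover, and $G=\pi_1(X)$. The group $G$ is torsion-free, and it acts freely on $\tX$ with $n$ orbits of vertices. We work with the vertices of $\tX$ and the graph metric $d$. The \emph{interval} $I(x,y)$ is the set of vertices lying on geodesics from $x$ to $y$, and $S^{+r}$ is the $r$-neighbourhood of a set $S$. A subgroup of $G$ is \emph{convex-cocompact} if it preserves a non-empty convex subcomplex of $\tX$ and has finitely many orbits of vertices in it.

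\paragraph{Hyperplanes, medians and projections.} The following facts hold in every CAT(0) cube complex; see \cite{Sageev, Chepoi, Haglund}.
\begin{itemize}
	\item Each hyperplane bounds two convex halfspaces. A path is a geodesic if and only if it crosses no hyperplane twice, so $d(x,y)$ is the number of hyperplanes separating $x$ from $y$.
	\item Two hyperplanes are transverse if and only if the four intersections of their halfspaces are non-empty. Two edges with a common endpoint which are dual to transverse hyperplanes span a square.
	\item Any three vertices have a \emph{median} $\mu(x,y,z)$. It lies on the same side of each hyperplane as the majority of $x,y,z$. In particular, it belongs to the three intervals between these vertices, and it is $1$-Lipschitz in each variable.
	\item A non-empty convex subcomplex $Y$ has a unique vertex $\proj_Y(x)$ closest to a given vertex $x$. A hyperplane separating $x$ from $\proj_Y(x)$ separates $x$ from $Y$. Hence a hyperplane separating $\proj_Y(x)$ from $\proj_Y(y)$ separates $x$ from $y$, and $\proj_Y$ is $1$-Lipschitz.
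\end{itemize}

\paragraph{Special cube complexes.} The hyperplanes of a special cube complex are two-sided, and they do not self-intersect, self-osculate or inter-osculate \cite{HW}. The first three requirements give the two properties that we need.
\begin{itemize}
	\item[(S1)] Two oriented edges of $X$ which have the same origin and are dual to the same oriented hyperplane are equal.
	\item[(S2)] No hyperplane of $\tX$ is transverse to one of its $G$-translates.
\end{itemize}
The compactness of $X$ will be used in the following form.

\begin{fact}\label{fact:finite}
For every $r \geq 0$, the pairs $(x,h)$, where $x \in \tX$ is a vertex and $h \in G$ satisfies $d(x,hx) \leq r$, form finitely many orbits under the action $g \cdot (x,h)=(gx,ghg^{-1})$ of $G$.
\end{fact}

\noindent
Indeed, there are $n$ choices for $x$ up to translation. Once $x$ is fixed, $h$ is determined by the vertex $hx$, which lies in a finite ball.

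\paragraph{Flat rectangles.} A \emph{flat rectangle} is a combinatorial map $R : [0,p] \times [0,q] \to \tX$ which is an isometric embedding on one-skeleta. We allow $p=0$ or $q=0$. Its \emph{rows} are the paths $R(\cdot,j)$ and its \emph{columns} are the paths $R(i,\cdot)$. All the rows cross the same oriented hyperplanes in the same order, and so do all the columns. Any hyperplane crossing the rows is transverse to any hyperplane crossing the columns. We recall the standard way of building flat rectangles.

\begin{lemma}\label{lem:rectangle}
Let $o,a,b$ be vertices such that every hyperplane separating $o$ from $a$ is transverse to every hyperplane separating $o$ from $b$. There is a flat rectangle $R : [0,p] \times [0,q] \to \tX$ with $R(0,0)=o$, $R(p,0)=a$ and $R(0,q)=b$.
\end{lemma}

\begin{proof}
Take for $R(\cdot,0)$ and $R(0,\cdot)$ geodesics from $o$ to $a$ and to $b$, crossing successively $J_1, \ldots, J_p$ and $K_1, \ldots, K_q$. Inductively, the edges from $R(i-1,j-1)$ to $R(i,j-1)$ and to $R(i-1,j)$ are dual to $J_i$ and $K_j$. So they span a square, and we call its fourth vertex $R(i,j)$. The $p+q$ hyperplanes are distinct, so $R$ is isometric.
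\end{proof}

\section{Sliding along flat rectangles}\label{section:slide}

Everything below follows from the next observation.

\begin{lemma}\label{lem:slide}
Let $R$ be a flat rectangle and $g \in G$. If the equality $gR(i,j)=R(i',j)$ holds for one value of $j$, then it holds for all values of $j$. The same is true with the two coordinates exchanged.
\end{lemma}

\begin{proof}
Assume that the equality holds for $j$, and let $j'=j \pm 1$ be in the range of $R$. The edge $e$ from $R(i,j)$ to $R(i,j')$ and the edge $e'$ from $R(i',j)$ to $R(i',j')$ are dual to the same oriented hyperplane. So $ge$ and $e'$ have the same origin, and their images in $X$ are dual to the same oriented hyperplane. By (S1) these images are equal, whence $ge=e'$. Thus the equality holds for $j'$.
\end{proof}

\noindent
The first consequence concerns rectangles which are large in both directions.

\begin{lemma}\label{lem:row}
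Let $R : [0,p] \times [0,q] \to \tX$ be a flat rectangle with $p,q \geq n$. There are an index $j \leq n$ and a non-trivial element $h \in G$, contained in a subgroup isomorphic to $\mathbb{Z}^2$, such that $h$ moves every vertex of the row $R(\cdot,j)$ by at most $n$.
\end{lemma}

\begin{proof}
Since there are $n$ orbits of vertices, we can find $i<i' \leq n$, $j<j' \leq n$ and $g,h \in G$ with $gR(i,0)=R(i',0)$ and $hR(0,j)=R(0,j')$. By Lemma~\ref{lem:slide},
$$gR(i,\cdot)=R(i',\cdot) \quad \text{and} \quad hR(\cdot,j)=R(\cdot,j').$$
In particular $g,h \neq 1$, and $h$ moves each vertex of $R(\cdot,j)$ by $j'-j \leq n$. Set $o=R(i,j)$. Then $gho=R(i',j')=hgo$, so $g$ and $h$ commute.

Suppose that $g^k=h^l$. A hyperplane separating $o$ from $g^ko=h^lo$ would be a translate of a hyperplane separating $o$ from $go$, and also a translate of a hyperplane separating $o$ from $ho$. The last two hyperplanes cross respectively a row and a column, so they are transverse, contrary to (S2). Hence $g^k=h^l=1$, and $k=l=0$ because $G$ is torsion-free. Therefore $\langle g,h \rangle \simeq \mathbb{Z}^2$.
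\end{proof}

\noindent
The second consequence comes from rectangles stretched between two subcomplexes.

\begin{lemma}\label{lem:proj}
Let $H,H' \leq G$ preserve non-empty convex subcomplexes $Y,Y'$ respectively, each with at most $N$ orbits of vertices. If $H \cap H'=\{1\}$, then $\proj_Y(Y')$ lies within distance $N^2$ of some vertex of $Y$.
\end{lemma}

\begin{proof}
Choose $o \in Y$ and $o' \in Y'$ at minimal distance. Then $o=\proj_Y(o')$ and $o'=\proj_{Y'}(o)$, so the hyperplanes separating $o$ from $o'$ separate $Y$ from $Y'$. Let $x \in Y'$ and $a=\proj_Y(x)$. A hyperplane separating $o$ from $a$ also separates $o'$ from $x$. It therefore crosses both $Y$ and $Y'$, and is transverse to all the hyperplanes separating $o$ from $o'$.

Lemma~\ref{lem:rectangle} gives a flat rectangle $R$ with $R(0,0)=o$, $R(p,0)=a$ and $R(0,q)=o'$. Its bottom row lies in $I(o,a) \subset Y$. Its top row starts at $o'$ and crosses only hyperplanes separating $o'$ from $x$, so it lies in $I(o',x) \subset Y'$. If $p \geq N^2$, the pigeonhole principle yields $i \neq i'$, $h \in H$ and $h' \in H'$ such that
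$$hR(i,0)=R(i',0) \quad \text{and} \quad h'R(i,q)=R(i',q).$$
By Lemma~\ref{lem:slide}, we also have $hR(i,q)=R(i',q)$. So $h=h'$ is a non-trivial element of $H \cap H'$, a contradiction. Thus $d(o,a)=p<N^2$.
\end{proof}

\section{Relative hyperbolicity of special groups}

\subsection{The general criterion}\label{section:general}

As in \cite{GenRH}, we use Bowditch's definition of relative hyperbolicity \cite{BowRH}. It is equivalent to the other usual ones \cite{Hruska}.

\begin{definition}
A graph is \emph{fine} if, for every $k$, each edge lies on finitely many simple loops of length $k$. A finitely generated group is \emph{hyperbolic relative to} $\mathcal{H}=\{H_1, \ldots, H_m\}$ if it acts on a fine hyperbolic graph with finite edge-stabilisers and finitely many orbits of edges, in such a way that each $H_i$ is a vertex-stabiliser and each infinite vertex-stabiliser is conjugate to some $H_i$.
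\end{definition}

\noindent
The collection $\mathcal{H}$ is \emph{almost malnormal} if $H_i \cap gH_jg^{-1}$ is finite unless $i=j$ and $g \in H_i$. In our torsion-free group $G$, finite means trivial.

Call an element of $G$ \emph{short} if it is non-trivial and moves some vertex of $\tX$ by at most $n$. By Fact~\ref{fact:finite}, short elements form finitely many conjugacy classes. The main implication of Theorem~\ref{thm:main} is contained in the following statement.

\begin{prop}\label{prop:sufficient}
Let $\mathcal{H}=\{H_1, \ldots, H_m\}$ be an almost malnormal collection of convex-cocompact subgroups of $G$. Assume that every short element which belongs to a subgroup isomorphic to $\mathbb{Z}^2$ is conjugate into some $H_i$. Then $G$ is hyperbolic relative to $\mathcal{H}$.
\end{prop}

\noindent
Hyperbolicity will be checked with the following criterion.

\begin{prop}[{\cite[Proposition 3.1]{BowCurve}}]\label{prop:Bowditch}
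Let $\Gamma$ be a connected graph and $L \geq 0$. Suppose that, for all vertices $u,v$, we are given a connected subgraph $\eta(u,v)$ containing $u$ and $v$, such that:
\begin{itemize}
	\item $\eta(u,v)$ has diameter at most $L$ in $\Gamma$ whenever $d_\Gamma(u,v) \leq 1$;
	\item $\eta(u,v)$ lies in the $L$-neighbourhood of $\eta(u,w) \cup \eta(w,v)$ for all $u,v,w$.
\end{itemize}
Then $\Gamma$ is hyperbolic.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:sufficient}.]
Fix $N \geq 1$ and non-empty convex subcomplexes $Y_i$ on which the $H_i$ act with at most $N$ orbits of vertices. For a coset $c=gH_i$ in $\bigsqcup_i G/H_i$, set $Y_c=gY_i$. Let $\Gamma$ be the graph obtained from the one-skeleton of $\tX$ by adding each such $c$ as a \emph{cone vertex}, joined to all the vertices of $Y_c$.

The group $G$ acts on $\Gamma$ with finitely many orbits of edges. The vertices of $\tX$ have trivial stabilisers, hence finite degree in $\Gamma$, and all the edges have trivial stabilisers. The stabiliser of the cone vertex $gH_i$ is $gH_ig^{-1}$. So we only have to show that $\Gamma$ is hyperbolic and fine. In terms of $\Gamma$, malnormality reads:
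\begin{equation}\label{eq:malnormal}
\text{a non-trivial element of $G$ fixes at most one cone vertex.}
\end{equation}

\begin{claim}\label{claim:rectangle}
There is a constant $L \geq n$ such that $d_\Gamma(R(0,0),R(p,0)) \leq L$ for every flat rectangle $R : [0,p] \times [0,q] \to \tX$ with $p,q \geq n$.
\end{claim}

\noindent
Consider the triples $(x,h,c)$ where $h \neq 1$ fixes the cone vertex $c$ and moves the vertex $x \in \tX$ by at most $n$. By \eqref{eq:malnormal}, $h$ determines $c$, so these triples form finitely many $G$-orbits by Fact~\ref{fact:finite}. Hence there is a constant $D \geq 0$ such that $d(x,Y_c) \leq D$ for all of them.

Now let $j$ and $h$ be given by Lemma~\ref{lem:row}. The element $h$ is short and belongs to a $\mathbb{Z}^2$, so it fixes a cone vertex $c$. By the choice of $D$, the whole row $R(\cdot,j)$ lies within $D$ of $Y_c$. So $R(0,0)$ and $R(p,0)$ are both within $n+D+1$ of $c$ in $\Gamma$, and we can take $L=2(n+D+1)$.

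\begin{claim}
The graph $\Gamma$ is hyperbolic.
\end{claim}

\noindent
For a vertex $u$ of $\Gamma$, let $\bar{u}$ be $u$ if $u \in \tX$, and a chosen neighbour of $u$ otherwise. Let $\eta(u,v)$ be the connected subgraph spanned by $\{u,v\} \cup I(\bar{u},\bar{v})$. If $d_\Gamma(u,v) \leq 1$, then $\eta(u,v)$ is a vertex or an edge of $\tX$, or, by convexity, its vertices lie in $\{c\} \cup Y_c$ for some cone vertex $c$. So its diameter is at most $2 \leq L$.

To apply Proposition~\ref{prop:Bowditch}, it remains to show that, for all vertices $x,y,z \in \tX$, every $s \in I(x,y)$ is within $L$ of $I(x,z) \cup I(z,y)$ in $\Gamma$. Set
$$a=\mu(x,s,z) \in I(x,z) \quad \text{and} \quad b=\mu(y,s,z) \in I(z,y).$$
No hyperplane separates $s$ from both $x$ and $y$. So a hyperplane separating $s$ from $a$ separates $\{s,y\}$ from $\{x,z\}$, and a hyperplane separating $s$ from $b$ separates $\{s,x\}$ from $\{y,z\}$. Two such hyperplanes are transverse, and Lemma~\ref{lem:rectangle} gives a flat rectangle with $R(0,0)=s$, $R(p,0)=a$ and $R(0,q)=b$. If $p<n$ or $q<n$, then $s$ is within $n \leq L$ of $a$ or $b$. Otherwise $d_\Gamma(s,a) \leq L$ by Claim~\ref{claim:rectangle}.

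\begin{claim}
The graph $\Gamma$ is fine.
\end{claim}

\noindent
Fix a cone vertex $c$. We extend $\proj_{Y_c}$ to the cone vertices $c' \neq c$ as follows. By \eqref{eq:malnormal} and Lemma~\ref{lem:proj}, some vertex of $Y_c$ is within $N^2$ of every vertex of $\proj_{Y_c}(Y_{c'})$, and we send $c'$ to it. The resulting map $\Gamma \setminus \{c\} \to Y_c$ is the identity on $Y_c$, and it sends adjacent vertices to vertices at distance at most $N^2$ in $\tX$. Consequently, if $x,c,y$ are consecutive vertices on a simple loop of length $k$, then projecting the rest of the loop gives $d(x,y) \leq kN^2$.

This holds for every $c$, and no two cone vertices are adjacent. So the vertices of $\tX$ on a simple loop of length $k$ are within $k^2N^2$ of one another in $\tX$. If the loop contains a given edge, they are confined to a fixed finite ball. As they have finite degree in $\Gamma$, there are only finitely many such loops.
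\end{proof}

\noindent
We turn to the converse, which follows from the general theory of relatively hyperbolic groups. We quote three properties.

\begin{prop}\label{prop:standard}
Let $\Lambda$ be a finitely generated group, hyperbolic relative to a finite collection $\mathcal{H}$.
\begin{itemize}
	\item[(a)] The collection $\mathcal{H}$ is almost malnormal \cite[Proposition 2.36]{OsinRH}.
	\item[(b)] An element of infinite order which is not conjugate into a member of $\mathcal{H}$ has a virtually cyclic centraliser \cite[Theorem 4.3]{OsinElem}.
	\item[(c)] A quasi-geodesic of $\Lambda$ with endpoints in the $r$-neighbourhood of some $H \in \mathcal{H}$ stays in the $r'$-neighbourhood of $H$, where $r'$ depends only on $r$ and on the quasi-geodesic constants \cite[Lemma 4.15 and Theorem 8.5]{DS}.
\end{itemize}
\end{prop}

\noindent
By (a), a conjugate of a member of $\mathcal{H}$ contains the centraliser of each of its elements of infinite order. Together with (b), this gives:

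\begin{fact}\label{fact:centraliser}
In $\Lambda$, the centraliser of an element of infinite order is virtually cyclic or conjugate into a member of $\mathcal{H}$.
\end{fact}

\noindent
The convex-cocompactness of peripheral subgroups is a special case of a theorem of Sageev and Wise \cite{SW}. It also follows from the next lemma, a weak form of a result of Haglund \cite{Haglund}, which we prove for completeness.

\begin{lemma}\label{lem:hull}
Let $H \leq G$ and let $O$ be an $H$-orbit of vertices. Assume that, for every $r$, there is $r' \geq r$ such that $I(x,y) \subset O^{+r'}$ for all $x,y \in O^{+r}$. Then $H$ is convex-cocompact.
\end{lemma}

\begin{proof}
The vertices lying in every halfspace which contains $O$ span an $H$-invariant convex subcomplex. As $\tX$ is locally finite, it suffices to bound $d(z,O)$ for such a vertex $z$. Let $J_1, \ldots, J_k$ be the hyperplanes dual to the edges at $z$; their number is bounded independently of $z$. For each $i$, there is $y_i \in O$ on the same side of $J_i$ as $z$. Pick $z_0 \in O$ and set $z_i=\mu(z_{i-1},y_i,z)$. By induction, none of $J_1, \ldots, J_i$ separates $z_i$ from $z$, so $z_k=z$. Since $z_i \in I(z_{i-1},y_i)$, applying the hypothesis $k$ times bounds $d(z,O)$.
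\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
If (i), (ii) and (iii) hold, Proposition~\ref{prop:sufficient} applies. Conversely, suppose that $G$ is hyperbolic relative to $\mathcal{H}$. An orbit map $G \to \tX$ is a quasi-isometry, so (i) follows from Proposition~\ref{prop:standard}(c) and Lemma~\ref{lem:hull}. Condition (ii) is Proposition~\ref{prop:standard}(a). Condition (iii) follows from Fact~\ref{fact:centraliser}, because a non-trivial abelian subgroup of $G$ centralises an element of infinite order.
\end{proof}

\subsection{Abelian peripheral subgroups}\label{section:abelian}

To prove Theorem~\ref{thm:abelian}, we apply Proposition~\ref{prop:sufficient} to the centralisers of short elements. Write $Z(g)$ for the centraliser of $g$ in $G$. The following lemma is known (see for instance \cite{Fioravanti}); here is a direct proof.

\begin{lemma}\label{lem:centraliser}
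For every $g \in G$, the subgroup $Z(g)$ is convex-cocompact.
\end{lemma}

\begin{proof}
Let $O$ be a $Z(g)$-orbit of vertices and $M_r=\{x \mid d(x,gx) \leq r\}$. Every neighbourhood of $O$ lies in some $M_r$. Conversely, $M_r$ consists of finitely many $Z(g)$-orbits by Fact~\ref{fact:finite}, so it lies in a neighbourhood of $O$. By Lemma~\ref{lem:hull}, it is enough to show that $I(x,y) \subset M_{5r}$ for all $x,y \in M_r$.

Let $\lambda(u,v)$ be the vector which records, for each $G$-orbit of hyperplanes, how many of its members separate $u$ from $v$. The map $\lambda$ is $G$-invariant, and it is $1$-Lipschitz in each variable for the $\ell^1$-norm. By (S2), the hyperplanes of a given orbit which separate $x$ from $y$ are nested. Hence
$$d(z,z')=\| \lambda(x,z)-\lambda(x,z') \|_1 \quad \text{for all } z,z' \in I(x,y).$$
Given $z \in I(x,y)$, take $z'=\mu(x,y,gz)$. Since $gz=\mu(gx,gy,gz)$, we have $d(z',gz) \leq 2r$. Therefore $d(z,z')=\| \lambda(gx,gz)-\lambda(x,z') \|_1 \leq 3r$, and $d(z,gz) \leq 5r$.
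\end{proof}

\noindent
We quote two more results. First, $G$ embeds in a right-angled Artin group \cite{HW}, so by Baudisch's theorem \cite{Baudisch} any two elements of $G$ either commute or form a basis of a free subgroup. Second, we pass to finite extensions with the following case of the quasi-isometry invariance of asymptotically tree-graded structures.

\begin{prop}[{\cite[Remark 4.2, Theorems 5.1 and 8.5]{DS}}]\label{prop:finiteindex}
Let $\Lambda_0$ be a finite-index subgroup of a finitely generated group $\Lambda$, and let $\mathcal{H}_0, \mathcal{H}_1$ be finite collections of subgroups of $\Lambda_0, \Lambda$ respectively. Suppose that the left cosets in $\Lambda_0$ of the members of $\mathcal{H}_0$ are in bijection with the left cosets in $\Lambda$ of the members of $\mathcal{H}_1$, with corresponding cosets at uniformly bounded Hausdorff distance. If $\Lambda_0$ is hyperbolic relative to $\mathcal{H}_0$, then $\Lambda$ is hyperbolic relative to $\mathcal{H}_1$.
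\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}.]
By Fact~\ref{fact:centraliser}, a group which is hyperbolic relative to virtually abelian subgroups cannot contain $\mathbb{F}_2 \times \mathbb{Z}$. Conversely, let $\Lambda$ be a virtually cocompact special group with no such subgroup. Finite covers of special cube complexes are special, so we may assume that $G=\pi_1(X)$ is a normal subgroup of finite index in $\Lambda$.

Let $g \in G$ be non-trivial. If $a,b \in Z(g)$ did not commute, $\langle a,b \rangle$ would be free with trivial centre, and $\langle a,b,g \rangle$ would be isomorphic to $\mathbb{F}_2 \times \mathbb{Z}$. So the centralisers of non-trivial elements are abelian. It follows that $Z(a)=Z(g)$ for every non-trivial $a \in Z(g)$, so two such centralisers are equal or intersect trivially. Moreover, if $k \in G$ normalises $Z(g)$, then $g$ commutes with $kgk^{-1}$. So $\{g,k\}$ is not a free basis, and $k \in Z(g)$.

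Let $\mathcal{H}$ be a set of representatives of the $G$-conjugacy classes of non-cyclic centralisers of short elements. It is finite by Fact~\ref{fact:finite}, it is malnormal by the previous paragraph, and its members are convex-cocompact by Lemma~\ref{lem:centraliser}. A short element of a $\mathbb{Z}^2$ has a non-cyclic centraliser, so it is conjugate into a member of $\mathcal{H}$. By Proposition~\ref{prop:sufficient}, $G$ is hyperbolic relative to the collection $\mathcal{H}$ of abelian subgroups.

It remains to pass from $G$ to $\Lambda$. By Fact~\ref{fact:centraliser}, the set $\mathcal{A}$ of $G$-conjugates of members of $\mathcal{H}$ consists of all the non-cyclic centralisers of non-trivial elements of $G$. So $\Lambda$ acts on $\mathcal{A}$ by conjugation. Choose representatives of its orbits, and let $\mathcal{H}_1$ consist of their normalisers in $\Lambda$. The normaliser of $A \in \mathcal{A}$ meets $G$ in $A$, so it contains $A$ with finite index and is virtually abelian. By the orbit-stabiliser correspondence, $\mathcal{A}$ indexes both the cosets in $G$ of the members of $\mathcal{H}$ and the cosets in $\Lambda$ of the members of $\mathcal{H}_1$. The two cosets indexed by $A$ are finite unions of right cosets of $A$, so their Hausdorff distance is finite. This distance depends only on the $G$-orbit of $A$, so it is uniformly bounded. By Proposition~\ref{prop:finiteindex}, $\Lambda$ is hyperbolic relative to $\mathcal{H}_1$.
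\end{proof}

\addcontentsline{toc}{section}{References}

{\footnotesize
\begin{thebibliography}{Gen21b}

\bibitem[Bau81]{Baudisch}
A.~Baudisch. Subgroups of semifree groups. \emph{Acta Math. Acad. Sci. Hungar.}, 38:19--28, 1981.

\bibitem[Bow12]{BowRH}
B.~Bowditch. Relatively hyperbolic groups. \emph{Internat. J. Algebra Comput.}, 22:1250016, 2012.

\bibitem[Bow14]{BowCurve}
B.~Bowditch. Uniform hyperbolicity of the curve graphs. \emph{Pacific J. Math.}, 269:269--280, 2014.

\bibitem[CH09]{CH}
P.-E.~Caprace and F.~Haglund. On geometric flats in the CAT(0) realization of Coxeter groups and Tits buildings. \emph{Canad. J. Math.}, 61:740--761, 2009.

\bibitem[Che00]{Chepoi}
V.~Chepoi. Graphs of some CAT(0) complexes. \emph{Adv. in Appl. Math.}, 24:125--179, 2000.

\bibitem[DS05]{DS}
C.~Dru\c{t}u and M.~Sapir. Tree-graded spaces and asymptotic cones of groups. With an appendix by D.~Osin and M.~Sapir. \emph{Topology}, 44:959--1058, 2005.

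\bibitem[Fio23]{Fioravanti}
E.~Fioravanti. On automorphisms and splittings of special groups. \emph{Compos. Math.}, 159, 2023. arXiv:2108.13212.

\bibitem[Gen21a]{GenRH}
A.~Genevois. Algebraic characterisation of relatively hyperbolic special groups. \emph{Israel J. Math.}, 241, 2021. arXiv:1709.01258.

\bibitem[Gen21b]{GenCone}
A.~Genevois. Coning-off CAT(0) cube complexes. \emph{Ann. Inst. Fourier}, 71, 2021. arXiv:1603.06513.

\bibitem[Gen21c]{GenCyc}
A.~Genevois. Cyclic hyperbolicity in CAT(0) cube complexes. arXiv:2109.07186, 2021.

\bibitem[Hag08]{Haglund}
F.~Haglund. Finite index subgroups of graph products. \emph{Geom. Dedicata}, 135:167--209, 2008.

\bibitem[HW08]{HW}
F.~Haglund and D.~Wise. Special cube complexes. \emph{Geom. Funct. Anal.}, 17:1551--1620, 2008.

\bibitem[Hru10]{Hruska}
G.~C.~Hruska. Relative hyperbolicity and relative quasiconvexity for countable groups. \emph{Algebr. Geom. Topol.}, 10:1807--1856, 2010.

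\bibitem[Hua17]{Huang}
J.~Huang. Top-dimensional quasiflats in CAT(0) cube complexes. \emph{Geom. Topol.}, 21:2281--2352, 2017.

\bibitem[NTY14]{NTY}
Y.~Nakagawa, M.~Tamura, and Y.~Yamashita. Non-hyperbolic automatic groups and groups acting on CAT(0) cube complexes. \emph{Internat. J. Algebra Comput.}, 24, 2014.

\bibitem[Osi06a]{OsinElem}
D.~Osin. Elementary subgroups of relatively hyperbolic groups and bounded generation. \emph{Internat. J. Algebra Comput.}, 16:99--118, 2006.

\bibitem[Osi06b]{OsinRH}
D.~Osin. Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems. \emph{Mem. Amer. Math. Soc.}, 179(843), 2006.

\bibitem[Rus19]{Russell}
J.~Russell. From hierarchical to relative hyperbolicity. arXiv:1905.12489, 2019.

\bibitem[Sag95]{Sageev}
M.~Sageev. Ends of group pairs and non-positively curved cube complexes. \emph{Proc. London Math. Soc.}, 71:585--617, 1995.

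\bibitem[SW15]{SW}
M.~Sageev and D.~Wise. Cores for quasiconvex actions. \emph{Proc. Amer. Math. Soc.}, 143:2731--2741, 2015.

\bibitem[Sis13]{Sisto}
A.~Sisto. Projections and relative hyperbolicity. \emph{Enseign. Math.}, 59:165--181, 2013.

\end{thebibliography}
}

\end{document}
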